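\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}

\title[Continuous selections and weak orderability]{Continuous selections for pairs, finite sets and closed sets, and weak orderability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cF}{\mathcal F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^{\frown}}
\newcommand{\cone}[1]{\langle #1\rangle}
\newcommand{\bottom}{\operatorname{bot}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\begin{abstract}
We use nested families of clopen sets, and the trees behind them, to construct in ZFC the following zero-dimensional, first countable Hausdorff spaces:
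\begin{enumerate}
\item a space that has a continuous selection for all its non-empty closed sets but is not weakly orderable,
\item for every prime $p$, a space that has a continuous selection for its sets of fewer than $p$ points, but none for its sets of $p$ points,
\item a separable Lindel\"of space that has a continuous weak selection but is not weakly orderable.
\end{enumerate}
By the first example, the orderability question of van Mill and Wattel has a negative answer even for selections on the entire hyperspace. The second example solves a problem of Gutev and Nogura.
\end{abstract}

\maketitle

\section{Introduction}

The obvious way to choose a point from a set, continuously in that set, is to take its minimum in a suitable linear order. Whether there is any other way has been a central question about hyperspaces since Michael's paper of 1951 \cite{michael}. Michael showed that a connected space with a continuous selection is weakly orderable. Van Mill and Wattel \cite{vMW} proved the same for compact spaces, and asked in 1981 whether a continuous selection for pairs always forces weak orderability. Positive answers were later found for pseudocompact Tychonoff spaces \cite{AMPRT,GFS} and for second countable spaces \cite{gutev2nd}. We refer to \cite{GN,gutevsurvey} for surveys. In this paper we show that no order need exist even if one can select continuously from \emph{all} closed sets, and that the ability to select from pairs need not even extend to triples.

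All spaces are Hausdorff. We write $\cF(X)$ for the set of non-empty closed subsets of a space $X$. It carries the \emph{Vietoris topology}, generated by the sets $\{F\colon F\subseteq U\}$ and $\{F\colon F\cap U\neq\emptyset\}$ for open $U\subseteq X$. Its subspaces $\cF_n(X)$ and $[X]^n$ consist of the sets with at most $n$ and with exactly $n$ points. A \emph{selection} for $\mathcal D\subseteq \cF(X)$ is a map $f\colon\mathcal D\to X$ with $f(F)\in F$ for all $F\in\mathcal D$. A selection for $\cF_2(X)$ is a \emph{weak selection}. The space $X$ is \emph{weakly orderable} if it has a linear order in which all sets $\{y\colon y<x\}$ and $\{y\colon y>x\}$ are open. In that case, taking minima is a continuous selection for the finite sets.

The closest earlier work is the solution of the problem of van Mill and Wattel in its original form:

\begin{thm}[Hru\v{s}\'ak \& Mart\'inez-Ruiz \cite{HMR}]
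\label{thm_HMR}
There is a separable, locally compact space that has a continuous weak selection but is not weakly orderable. Every separable space with a continuous weak selection has a continuous selection for its finite sets.
\end{thm}

This leaves the question whether weak orderability follows from a continuous selection for the whole of $\cF(X)$. To our knowledge, that question has remained open. Our first main result answers it.

\begin{thm}
\label{thm_closed}
There is a zero-dimensional, first countable, scattered space $X$ that has a continuous selection for $\cF(X)$ but is not weakly orderable.
\end{thm}

The second half of Theorem~\ref{thm_HMR} is a partial answer to a problem of Gutev and Nogura \cite{GN}: is there a space $X$ with a continuous weak selection, but with no continuous selection for $\cF_n(X)$ for some $n>2$? Cruz Chapital \cite{chapital} showed that the first size at which selections fail to exist has to be a prime. Our second main result solves the problem, and shows that every prime occurs.

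\begin{thm}
\label{thm_prime}
For every prime $p$ there is a zero-dimensional, first countable space $X$ of cardinality $\aleph_1$ that has a continuous selection for $\cF_{p-1}(X)$, but none for $[X]^p$.
\end{thm}

By Theorem~\ref{thm_HMR}, for $p\geq3$ such a space cannot be separable, so the cardinality $\aleph_1$ is best possible.

The example in Theorem~\ref{thm_HMR} is an Isbell--Mr\'owka space, and is not paracompact. The simplest instance of our method shows that the theorem of van Mill and Wattel does not extend from compact to Lindel\"of spaces either.

\begin{thm}
\label{thm_lindelof}
There is a zero-dimensional, first countable, separable Lindel\"of space that has a continuous weak selection but is not weakly orderable.
\end{thm}

Our use of trees resembles that in Pitz's characterisation of ray spaces and end spaces \cite[\S3.3]{pitz}. A nested, noetherian family of clopen sets is a tree under reverse inclusion, and each point determines a path in this tree, formed by the sets that contain it. In \cite{pitz} the family is a subbase, so that points and paths can be identified. We work with nested families that just fail to separate points. The tree then tells us how to choose between points on different paths. It remains to arrange the points on a common path so that we can choose between them, while a linear order, or a selection for larger sets, cannot.

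Some further ingredients are classical. The use of well-orders to select from closed sets goes back to Engelking, Heath and Michael \cite{EHM}. As in \cite{HMR}, non-orderability is witnessed by pairs of points whose neighbourhoods no linear order can keep apart. The spaces in Section~\ref{sec_3} are built from a variant of Heath's V-space \cite{heath}, and primes enter as they do in the theory of finite choice axioms \cite{mostowski}. Beyond the Baire category theorem, our proofs use only Fodor's lemma and Solovay's theorem on splitting stationary sets \cite[Theorems~8.7 and~8.10]{jech}.

\section{Nested families, paths and tournaments}
\label{sec_2}

\subsection{Continuous tournaments}

A \emph{tournament} on a set $X$ is an irreflexive relation $\rightsquigarrow$ such that for all $x\neq y$ exactly one of $x\rightsquigarrow y$ and $y\rightsquigarrow x$ holds. For $U,V\subseteq X$ we write $U\rightsquigarrow V$ if $u\rightsquigarrow v$ for all $u\in U$ and $v\in V$. A tournament on a space is \emph{continuous} if whenever $x\rightsquigarrow y$, there are neighbourhoods $U$ of $x$ and $V$ of $y$ with $U\rightsquigarrow V$. The following is well known.

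\begin{lemma}
\label{lem_tournament}
A space with a continuous tournament has a continuous weak selection. Every linear order witnessing weak orderability is a continuous tournament.
\end{lemma}

\begin{proof}
Select $x$ from $\{x,y\}$ if $x\rightsquigarrow y$. This is continuous at pairs by assumption, and every selection is continuous at singletons.

Now let $<$ witness weak orderability, and let $x<y$. If some $z$ satisfies $x<z<y$, take $U=\{u\colon u<z\}$ and $V=\{v\colon v>z\}$. Otherwise take $U=\{u\colon u<y\}$ and $V=\{v\colon v>x\}$.
\end{proof}

\subsection{Choosing along a tree}

We shall need two trees: the ternary tree, and an ordinal.

Let $T=\ZZ_3^{<\omega}$ be ordered by extension, and let $R=\ZZ_3^\omega$ carry the product topology. We identify the paths of $T$ with the elements of $T\cup R$. For distinct $r,s\in R$, let $\Delta(r,s)$ be the least $k$ with $r(k)\neq s(k)$. Any map $e\colon X\to T\cup R$ gives rise to a nested family of sets
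\[
\cone{t}:=\{x\in X\colon t\subseteq e(x)\}\qquad(t\in T),
\]
and $e(x)$ is the path formed by the nodes $t$ with $x\in\cone t$.

\begin{defn}
A map $e\colon X\to T\cup R$ on a space $X$ is a \emph{path map} if every set $\cone t$ is open and every point $x$ with $e(x)\in T$ is isolated.
\end{defn}

Every tournament $\rightsquigarrow$ on $\ZZ_3$ extends to $T\cup R$. We put $a\rightsquigarrow b$ if $a$ is a proper initial segment of $b$, or if $a(k)\rightsquigarrow b(k)$ at the first place $k$ where $a$ and $b$ take different values. The order $0<1<2$ extends to the \emph{lexicographic order}. The tournament $0\to1\to2\to0$ extends to the \emph{cyclic tournament}, which we always denote by $\to$.

\begin{lemma}
\label{lem_paths}
Let $e\colon X\to T\cup R$ be a path map, and let $\rightsquigarrow$ be the extension of a tournament on $\ZZ_3$. If $e(x)\rightsquigarrow e(y)$, then there are neighbourhoods $U$ of $x$ and $V$ of $y$ with $e[U]\rightsquigarrow e[V]$.
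\end{lemma}

\begin{proof}
If $e(x)$ is a proper initial segment of $e(y)$, of length $k$ say, take $U=\{x\}$ and $V=\cone{e(y)\rest(k+1)}$. If $e(x)$ and $e(y)$ first take different values at $k$, take $U=\cone{e(x)\rest(k+1)}$ and $V=\cone{e(y)\rest(k+1)}$.
\end{proof}

Cycles in the cyclic tournament cannot be avoided by countable partitions:

\begin{lemma}
\label{lem_cycle}
For all maps $n\colon R\to\omega$ and $c\colon R\to\{0,1\}$ there are $t\in T$ and $r_i\in R$ $(i\in\ZZ_3)$ such that $t\conc i\subseteq r_i$ and $n(r_i)\leq|t|$ for all $i$, and $c(r_0)=c(r_1)=c(r_2)$.
\end{lemma}

\begin{proof}
By the Baire category theorem there are $m,j$ and $t\in T$ such that $\{r\colon n(r)=m,\ c(r)=j\}$ is dense among the extensions of $t$. Extending $t$, we may assume that $|t|\geq m$. Now choose the $r_i$ from this set.
\end{proof}

Next, let $h\colon X\to\kappa$ be a continuous map into an ordinal with its order topology. The sets $\{x\colon h(x)>\alpha\}$ form a nested, noetherian family of clopen sets, whose tree is a chain. We call $h(x)$ the \emph{height} of $x$. The \emph{bottom} $\bottom(A)$ of a set $A\subseteq X$ consists of its points of least height, with $\bottom(\emptyset)=\emptyset$. The phrase `for all $F'$ near $F$' means: for all $F'$ in some neighbourhood of $F$ in $\cF(X)$.

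\begin{lemma}
\label{lem_bottom}
Let $F\in\cF(X)$, let $C\subseteq X$ be clopen, and let $V$ be an open set containing $\bottom(F\cap C)$. Then for all $F'$ near $F$ we have $\bottom(F'\cap C)\subseteq V$, and $F'$ meets $C$ if and only if $F$ does.
\end{lemma}

\begin{proof}
If $F$ avoids $C$, then so do all $F'$ near $F$. Otherwise, let $\alpha$ be the least height in $F\cap C$, and consider the open set $V_0=\{x\in V\cap C\colon h(x)\leq\alpha\}$. Then $F$ meets $V_0$ and is contained in the open set
\[
(X\setminus C)\cup V_0\cup\{x\colon h(x)>\alpha\}.
\]
The same holds for all $F'$ near $F$. For these, $F'\cap C$ has points of height at most $\alpha$, and all such points lie in $V_0$.
\end{proof}

\subsection{A Lindel\"of example}

Our first space is obtained from the set of paths of $T$ by doubling every infinite path.

\begin{exmp}
\label{ex_lindelof}
Let $X=T\cup\{r^+,r^-\colon r\in R\}$, with $e(t)=t$ and $e(r^+)=e(r^-)=r$. For $r\in R$ and $n\in\omega$ put
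\[
U^+_n(r)=\{r^+\}\cup\{r\rest k\colon k\geq n\},\qquad
U^-_n(r)=\{r^-\}\cup\bigcup_{k\geq n}\cone{(r\rest k)\conc(r(k)+1)}.
\]
A subset of $X$ is open if, along with any point $r^\pm$, it contains $U^\pm_n(r)$ for some $n$.
\end{exmp}

\begin{proof}[Proof of Theorem~\ref{thm_lindelof}]
Consider the space $X$ of Example~\ref{ex_lindelof}. Since $U^\pm_n(r)\subseteq\cone{r\rest n}$, all sets $\cone t$ are open. Hence $e$ is a path map, and the sets $U_n^\pm(r)$ are open. They are also closed. Indeed, $U^+_0(r)$ and $U^-_0(r)$ are disjoint, and for $s\neq r$ the open set $\cone{s\rest(\Delta(r,s)+1)}$ avoids $U^+_n(r)$ and is either contained in or disjoint from $U^-_n(r)$. As $\bigcap_nU_n^\pm(r)=\{r^\pm\}$, the space $X$ is Hausdorff, zero-dimensional and first countable. The countable set $T$ is dense.

\emph{The space is Lindel\"of.} Given an open cover, choose for every $r\in R$ a number $n(r)$ such that $U^-_{n(r)}(r)$ lies in a member of the cover. For $t\in T$ let $R_t=\{r\colon r\rest n(r)=t\}$, and let $D_t$ be a countable dense subset of $R_t$. Suppose that $r,s\in R_t$ and $r\to s$, and put $k=\Delta(r,s)\geq|t|$. Some $d\in D_t$ agrees with $r$ on the first $k+1$ places, and then $s^+,s^-\in U^-_{|t|}(d)$. So for all but at most one $s\in R_t$, both $s^+$ and $s^-$ lie in $\bigcup_{d\in D_t}U^-_{n(d)}(d)$. Thus countably many members of the cover suffice for all but countably many points of $X$, and there is a countable subcover.

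\emph{The space has a continuous weak selection.} Define a tournament on $X$ by letting $x\to y$ if $e(x)\to e(y)$, and $r^+\to r^-$ for all $r\in R$. By Lemmas~\ref{lem_tournament} and~\ref{lem_paths}, it suffices to check that $U^+_0(r)\to U^-_0(r)$. Let $u\in U^+_0(r)$ and $v\in U^-_0(r)$. If $v=r^-$, then clearly $u\to v$. Otherwise $e(v)$ extends $(r\rest k)\conc(r(k)+1)$ for some $k$. If $e(u)$ has length at most $k$, it is a proper initial segment of $e(v)$. If not, then $e(u)$ and $e(v)$ first differ at $k$, with values $r(k)\to r(k)+1$. In both cases $u\to v$.

\emph{The space is not weakly orderable.} Suppose that $\lhd$ witnesses weak orderability. By Lemma~\ref{lem_tournament}, for every $r$ there is $n=n(r)$ with $U^+_n(r)\lhd U^-_n(r)$ or $U^-_n(r)\lhd U^+_n(r)$. Let $c(r)$ record which alternative holds, and take $t,r_0,r_1,r_2$ as in Lemma~\ref{lem_cycle}. Reversing $\lhd$ if necessary, we may assume that the first alternative holds for all three $r_i$. Since $t\conc i\in U^+_{n(r_i)}(r_i)$ and $t\conc(i+1)\in U^-_{n(r_i)}(r_i)$, we get
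\[
t\conc0\lhd t\conc1\lhd t\conc2\lhd t\conc0,
\]
a contradiction.
\end{proof}

\section{Selections for closed sets and for finite sets}
\label{sec_3}

\subsection{The space of arcs}

An \emph{arc} is a pair $(r,s)\in R^2$ with $r\to s$. Its \emph{ends} are its \emph{tail} $r$ and its \emph{head} $s$, and its \emph{depth} is $\Delta(r,s)$. Let $E$ consist of all arcs together with two points $r^+$ and $r^-$ for every $r\in R$. We regard $r$ as the only end of $r^+$ and of $r^-$. Arcs are isolated in $E$, and neighbourhood bases at $r^+$ and $r^-$ are given by the sets
\begin{align*}
P_n(r)&=\{r^+\}\cup\{\text{arcs with tail $r$ and depth at least $n$}\},\\
Q_n(r)&=\{r^-\}\cup\{\text{arcs with head $r$ and depth at least $n$}\}.
\end{align*}
We abbreviate $P(r)=P_0(r)$ and $Q(r)=Q_0(r)$. Their disjoint union $N(r)$ is the set of all points having $r$ as an end. Finally, let $W_n(r)$ be the set of all points of $E$ none of whose ends extends $r\rest n$.

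\begin{lemma}
\label{lem_arcs}
The following hold for all $r,s\in R$ and $n\in\omega$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The sets $W_n(r)$ are open and increase with $n$, and their union is $E\setminus N(r)$.
\item If $s\rest n=r\rest n$, then $W_n(r)\cap N(s)=\emptyset$.
\item If $r\to s$, then $P(s)\cap N(r)=\emptyset$.
\item The sets $P_n(r)$ and $Q_n(r)$ are clopen. Hence $E$ is a zero-dimensional, first countable, scattered Hausdorff space.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a\rest n\neq r\rest n$, then $P_n(a)\cup Q_n(a)\subseteq W_n(r)$, because all ends of points in this union extend $a\rest n$. So $W_n(r)$ is open. The rest of (i), and (ii), are immediate from the definition. A point in $P(s)\cap N(r)$ would be the arc $(s,r)$, which does not exist if $r\to s$; this gives (iii). For (iv), note that $N(r)$ is closed by (i), and that $N(r)\setminus P_n(r)$ is the union of $Q(r)$ and a set of isolated points. So $P_n(r)$ is closed, and similarly so is $Q_n(r)$.
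\end{proof}

\subsection{Closed sets}

We now spread out the points of $E$ along an ordinal, so that every closed set has a least point.

\begin{exmp}
\label{ex_closed}
Let $\kappa=(2^{\aleph_0})^+$. Choose pairwise disjoint stationary sets $A_r\subseteq\kappa$ $(r\in R)$ consisting of limit ordinals of countable cofinality. Choose also pairwise disjoint unbounded sets $A_d\subseteq\kappa$ consisting of successor ordinals, one for each arc $d$. Let $X$ be the subspace
\[
X=\bigcup_{d\text{ an arc}}\big(A_d\times\{d\}\big)\ \cup\ \bigcup_{r\in R}\big(A_r\times\{r^+,r^-\}\big)
\]
of the product $\kappa\times E$, and let $h\colon X\to\kappa$ be the first projection.
\end{exmp}

By Lemma~\ref{lem_arcs} and the choice of the ordinals, $X$ is zero-dimensional, first countable and scattered. In this subsection, we use the symbols $P_n(r)$, $Q_n(r)$, $P(r)$, $Q(r)$, $N(r)$ and $W_n(r)$ for the preimages of these sets under the second projection $X\to E$. Parts (i)--(iii) of Lemma~\ref{lem_arcs} carry over to the preimages, and $P(r)$, $Q(r)$ and $N(r)$ are clopen in $X$.

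Theorem~\ref{thm_closed} follows from the next two propositions.

\begin{prop}
The space $X$ in Example~\ref{ex_closed} is not weakly orderable.
\end{prop}

\begin{proof}
Suppose that $\lhd$ witnesses weak orderability, and fix $r\in R$. For every $\delta\in A_r$, apply Lemma~\ref{lem_tournament} to $(\delta,r^+)$ and $(\delta,r^-)$. This yields $\gamma<\delta$ and $n\in\omega$ such that one of the sets
\[
\{x\in P_n(r)\colon\gamma<h(x)\leq\delta\}\quad\text{and}\quad\{x\in Q_n(r)\colon\gamma<h(x)\leq\delta\}
\]
entirely precedes the other. By Fodor's lemma, there are unboundedly many $\delta\in A_r$ with the same ordinal $\gamma(r)$, the same number $n(r)$ and the same direction $c(r)$. Hence one of the sets
\[
\{x\in P_{n(r)}(r)\colon h(x)>\gamma(r)\}\quad\text{and}\quad\{x\in Q_{n(r)}(r)\colon h(x)>\gamma(r)\}
\]
entirely precedes the other, in the direction given by $c(r)$.

Take $t,r_0,r_1,r_2$ as in Lemma~\ref{lem_cycle}. We may assume that for all three $r_i$ it is the first set that precedes the second. For $i\in\ZZ_3$, the pair $d_i=(r_i,r_{i+1})$ is an arc of depth $|t|$. Choose $\alpha_i\in A_{d_i}$ above all three ordinals $\gamma(r_j)$, and put $x_i=(\alpha_i,d_i)$. Then $x_i\in P_{n(r_i)}(r_i)$ and $x_{i-1}\in Q_{n(r_i)}(r_i)$. So $x_i\lhd x_{i-1}$ for all $i\in\ZZ_3$, a contradiction.
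\end{proof}

\begin{prop}
The space $X$ in Example~\ref{ex_closed} has a continuous selection for $\cF(X)$.
\end{prop}

\begin{proof}
Two distinct points of $X$ have the same height only if they are $(\delta,r^+)$ and $(\delta,r^-)$ for some $r$ and $\delta$. Well-order $X$ by height, letting $(\delta,r^+)$ precede $(\delta,r^-)$. All minima below refer to this order, so that $\min A\in\bottom(A)$ for non-empty $A$. Note that every point not of the form $(\delta,r^+)$ lies in $Q(s)$ for exactly one $s\in R$, and that the points $(\delta,r^+)$ lie in no such set.

For $F\in\cF(X)$ define
\[
f(F)=\begin{cases}
\min\big(F\setminus Q(s)\big)&\text{if $\min F\in Q(s)$, and $\min\big(F\setminus Q(s)\big)$ exists and lies in $P(s)$,}\\
\min F&\text{if there is no such $s$.}
\end{cases}
\]
Clearly $f$ is a selection. Fix $F\in\cF(X)$ and an open set $O\ni f(F)$, and put $x=\min F$. We show that $f(F')\in O$ for all $F'$ near $F$.

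\smallskip
\emph{Case 1: $x\in Q(s)$ for some $s$.} Then $\bottom(F)=\{x\}$. By Lemma~\ref{lem_bottom}, we have $\min F'\in Q(s)$ for all $F'$ near $F$, so $f(F')$ is computed from the same $s$.

Suppose first that $y=\min(F\setminus Q(s))$ exists and lies in $P(s)$, so that $f(F)=y$. Any other point of $X$ of the same height as $y$ lies in $Q(s)$, so $\bottom(F\setminus Q(s))=\{y\}$. By Lemma~\ref{lem_bottom}, for all $F'$ near $F$ the point $\min(F'\setminus Q(s))$ exists and lies in $P(s)\cap O$. Hence $f(F')\in O$.

Otherwise $f(F)=x$. In this case $\bottom(F\setminus Q(s))$ avoids $P(s)$, since a point of $P(s)$ is always the first point of its height. By Lemma~\ref{lem_bottom}, for all $F'$ near $F$ the set $\bottom(F'\setminus Q(s))$ avoids $P(s)$, and $\bottom(F')\subseteq O$. Hence $f(F')=\min F'\in O$.

\smallskip
\emph{Case 2: $x=(\delta,r^+)$ for some $r$ and $\delta$.} Then $f(F)=x$. Choose $\gamma<\delta$ and $n\in\omega$ such that
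\[
V^+:=\{z\in P_n(r)\colon\gamma<h(z)\leq\delta\}\subseteq O.
\]
By Lemma~\ref{lem_arcs}(i), we can take $n$ so large that the finite set $\bottom(F\setminus N(r))$ lies in $W_n(r)$. Put $V^-=\{z\in Q(r)\colon\gamma<h(z)\leq\delta\}$. Then all $F'$ near $F$ satisfy
\begin{enumerate}[label=(\alph*)]
\item $F'\subseteq V^+\cup V^-\cup\{z\colon h(z)>\delta\}$ and $F'\cap V^+\neq\emptyset$, and
\item $\bottom(F'\setminus N(r))\subseteq W_n(r)$.
\end{enumerate}
Here (a) holds because it is an open condition satisfied by $F$, and (b) holds by Lemma~\ref{lem_bottom}. We show that $f(F')\in V^+$ for all such $F'$. By (a), the point $x'=\min F'$ lies in $V^+\cup V^-$.

If $x'\in V^-$, then $x'\in Q(r)$. By (a), the minimum of $F'\setminus Q(r)$ exists and lies in $V^+\subseteq P(r)$. So this minimum is $f(F')$, as required.

If $x'\in V^+$, we claim that $f(F')=x'$. This is clear if the second coordinate of $x'$ is $r^+$. Otherwise it is an arc $(r,s)$ with $s\rest n=r\rest n$, and $x'\in Q(s)$. We have to show that $y'=\min(F'\setminus Q(s))$, if it exists, does not lie in $P(s)$. If $y'\in N(r)$, this follows from Lemma~\ref{lem_arcs}(iii). If $y'\notin N(r)$, then $w=\min(F'\setminus N(r))$ exists, and $w\leq y'$. By (b) and Lemma~\ref{lem_arcs}(ii), we have $w\notin N(s)$. In particular $w\in F'\setminus Q(s)$, so $y'=w\notin P(s)$. This completes the proof.
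\end{proof}

The space in Example~\ref{ex_closed} is not separable. Nor is it paracompact, as it contains closed copies of stationary subsets of $\kappa$. We do not know whether Theorem~\ref{thm_closed} has a separable or a paracompact witness.

\subsection{Finite sets}

For Theorem~\ref{thm_prime} we replace every point by $p$ copies, and number the copies of an arc differently at its two ends.

\begin{exmp}
\label{ex_prime}
Let $p$ be a prime, and let $R'\subseteq R$ have size $\aleph_1$. Let $B$ consist of the elements of $R'$ and of all arcs with both ends in $R'$. We regard $r\in R'$ as having infinite depth and $r$ as its only end. Put $X=B\times\ZZ_p$, with first projection $\pi\colon X\to B$. The ends and the depth of a point $x\in X$ are those of $\pi(x)$. If $r$ is an end of $x=(b,i)$, define
\[
\iota_r(x)=\begin{cases}i+1&\text{if $b$ is an arc with head $r$,}\\ i&\text{otherwise.}\end{cases}
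\]
Points over arcs are isolated. A neighbourhood base at $(r,j)\in R'\times\ZZ_p$ is given by the sets
\[
M_n(r,j)=\{x\in X\colon\text{$x$ has $r$ as an end, has depth at least $n$, and }\iota_r(x)=j\}\qquad(n\in\omega).
\]
\end{exmp}

The sets $M_0(r,j)$ for $j\in\ZZ_p$ are pairwise disjoint, and $M_0(r,j)$ avoids $M_n(s,k)$ whenever $s\neq r$ and $n>\Delta(r,s)$. So the sets $M_n(r,j)$ are clopen, and $X$ is a zero-dimensional, first countable Hausdorff space of cardinality $\aleph_1$. Theorem~\ref{thm_prime} follows from Propositions~\ref{prop_none} and~\ref{prop_some} below.

\begin{prop}
\label{prop_none}
The space $X$ in Example~\ref{ex_prime} has no continuous selection for $[X]^p$.
\end{prop}

\begin{proof}
Suppose that $f$ is one. For $r\in R'$ write $f(\pi^{-1}(r))=(r,j(r))$. If $d\in B$ is an arc with end $r$ and depth at least $n$, then $\pi^{-1}(d)$ has exactly one point in each of the sets $M_n(r,j)$. So by continuity at $\pi^{-1}(r)$, there is $n(r)$ such that
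\[
\iota_r\big(f(\pi^{-1}(d))\big)=j(r)
\]
for all arcs $d\in B$ with end $r$ and depth at least $n(r)$. Since $R'$ is uncountable, it contains distinct $r,s$ with $j(r)=j(s)$ and $r\rest n(r)=s\rest n(s)$. Say $r\to s$, and let $x$ be the point selected from the fibre over the arc $(r,s)$. Then $\iota_r(x)=j(r)=j(s)=\iota_s(x)$. But $\iota_s(x)=\iota_r(x)+1$ by definition, a contradiction.
\end{proof}

To select from smaller sets, we compare points in two ways. First, define $e\colon B\to T\cup R$ by $e(r)=r$ for $r\in R'$, and by $e((r,s))=r\rest\Delta(r,s)$ for arcs. Then $e\circ\pi$ is a path map on $X$, since $M_n(r,j)\subseteq\cone{r\rest n}$. Order $B$ linearly according to the lexicographic order of the values of $e$, breaking ties arbitrarily. Ties occur only between arcs, whose fibres consist of isolated points. So Lemma~\ref{lem_paths} gives:
\begin{equation}
\text{If $\pi(x)<\pi(y)$, there are neighbourhoods $U\ni x$ and $V\ni y$ with $\pi[U]<\pi[V]$.}
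\tag{$\star$}\label{eq_order}
\end{equation}

Second, define $\partial\colon X\times X\to\ZZ_p\cup\{\infty\}$ by
\[
\partial(x,y)=\begin{cases}\iota_r(y)-\iota_r(x)&\text{if $x$ and $y$ have a common end $r$,}\\ \infty&\text{if they have no common end.}\end{cases}
\]
This is well defined. If $x$ and $y$ have two common ends, then they lie over the same arc, and both ends give the same difference.

\begin{lemma}
\label{lem_constant}
The map $\partial$ is locally constant.
\end{lemma}

\begin{proof}
Given $x,y\in X$, choose $n$ so large that the finitely many elements of $R$ occurring as ends of $x$ or $y$ have distinct restrictions to $n$. Let $U=\{x\}$ if $x$ lies over an arc, and $U=M_n(r,j)$ if $x=(r,j)$. Define $V\ni y$ in the same way. Let $x'\in U$ and $y'\in V$.

If $x$ and $y$ have a common end $r$, then $r$ is also an end of $x'$ and $y'$, with $\iota_r(x')=\iota_r(x)$ and $\iota_r(y')=\iota_r(y)$. So $\partial(x',y')=\partial(x,y)$. Conversely, a common end of $x'$ and $y'$ agrees on the first $n$ places with an end of $x$ and with an end of $y$. These two ends then coincide, by the choice of $n$. So if $\partial(x,y)=\infty$, then $\partial(x',y')=\infty$.
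\end{proof}

\begin{prop}
\label{prop_some}
The space $X$ in Example~\ref{ex_prime} has a continuous selection for $\cF_{p-1}(X)$.
\end{prop}

\begin{proof}
As $p$ is prime, $\ZZ_p$ acts freely by translation on its non-empty proper subsets. So we can choose an element $\sigma(S)\in S$ from each such subset $S$ in such a way that $\sigma(S+i)=\sigma(S)+i$ for all $i\in\ZZ_p$.

Given $F\in\cF_{p-1}(X)$, pick $x\in F$ with $\pi(x)$ least, and put
\[
S=\{\partial(x,y)\colon y\in F\}\setminus\{\infty\}\quad\text{and}\quad F^*=\{y\in F\colon\partial(x,y)=\sigma(S)\}.
\]
The set $S$ contains $0$ and has fewer than $p$ elements, so $\sigma(S)$ is defined and $F^*\neq\emptyset$. Replacing $x$ by another point of its fibre translates all values $\partial(x,y)\neq\infty$ by the same amount. Hence $F^*$ does not depend on the choice of $x$. Moreover, $\pi$ is injective on $F^*$, since distinct points $y$ in one fibre cannot have the same value $\partial(x,y)\neq\infty$. Let $f(F)$ be the point of $F^*$ whose projection is least.

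To see that $f$ is continuous at $F$, let $O$ be a neighbourhood of $f(F)$. By \eqref{eq_order} and Lemma~\ref{lem_constant}, there are disjoint open sets $V_y\ni y$ for $y\in F$, with $V_{f(F)}\subseteq O$, such that for all $y,z\in F$
\begin{itemize}
\item $\partial$ is constant on $V_y\times V_z$, and
\item $\pi[V_y]<\pi[V_z]$ whenever $\pi(y)<\pi(z)$.
\end{itemize}
Let $F'\in\cF_{p-1}(X)$ be contained in $\bigcup_{y\in F}V_y$ and meet every $V_y$. A point $x'\in F'$ with least projection lies in $V_x$ for some $x\in F$ with least projection. Computing with $x'$ and $x$, we obtain the same set $S$ for $F'$ as for $F$. Therefore $(F')^*=F'\cap\bigcup_{y\in F^*}V_y$. As $\pi$ is injective on $F^*$, the point of $(F')^*$ with least projection lies in $V_{f(F)}\subseteq O$.
\end{proof}

Together with the result of Cruz Chapital, this determines at which sizes selections for smaller sets can fail to provide a selection.

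\begin{cor}
The following are equivalent for an integer $n\geq2$:
\begin{enumerate}
\item every space $X$ with a continuous selection for $\cF_{n-1}(X)$ has a continuous selection for $[X]^n$,
\item $n$ is not prime.
\end{enumerate}
\end{cor}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is Theorem~\ref{thm_prime}. The implication $(2)\Rightarrow(1)$ is due to Cruz Chapital \cite{chapital}, and we include a short proof for completeness. Let $f$ be a continuous selection for $\cF_{n-1}(X)$, and let $q<n$ be a prime dividing $n$. For $F\in[X]^n$, let the \emph{score} of $x\in F$ be the number of $q$-element subsets of $F$ from which $f$ selects $x$. The scores add up to $\binom nq=\frac nq\binom{n-1}{q-1}$. This number is not divisible by $n$, because $\binom{n-1}{q-1}\equiv(-1)^{q-1}\pmod q$. So the points of maximal score form a proper subset $F^*$ of $F$, and we put $g(F)=f(F^*)$.

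Every $F'\in[X]^n$ near $F$ has exactly one point near each point of $F$. By continuity of $f$, corresponding points have the same score, and $g(F')$ is the point corresponding to $g(F)$. Hence $g$ is continuous.
\end{proof}

\end{document}
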